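\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath}

\def\CC{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\title[Misiurewicz exponential maps have no finite invariant density]
{A Short Proof that Misiurewicz Exponential Maps Have No Finite
Invariant Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 37F10}

\begin{document}

\begin{abstract}
An exponential map whose Julia set is the whole plane and whose singular
orbit is bounded has no absolutely continuous invariant probability.
We prove this by iterating one inequality between the masses of
half-planes. No ergodicity, inducing or estimate of an invariant density
is needed.
\end{abstract}

\maketitle

\section{Introduction}
The map $f(z)=\Lambda e^z$, $\Lambda\in\CC\setminus\{0\}$, has $0$ as its
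only finite singular value. It is said to satisfy the Misiurewicz
condition if its Julia set is $\CC$ and the post-singular set
$P(f):=\overline{\{f^n(0):n\geq 0\}}$ is bounded; $z\mapsto 2\pi i e^z$
is an example. Whether such a map can preserve a probability absolutely
continuous with respect to the Lebesgue measure $\lambda$ was settled in
2008 by Kotus and \'Swi\c{a}tek \cite{KS} and, independently, by Dobbs and
Skorulski \cite{DS}. The purpose of this note is to give a simpler proof
of their result, in the form in which it appears in \cite{KS}.

\begin{theo}\label{theo:main}
Suppose that the Julia set of $f(z)=\Lambda e^z$, $\Lambda\neq 0$, is the
whole plane and that the orbit of $0$ is bounded. Then no $f$-invariant
probability measure is absolutely continuous with respect to $\lambda$.
\end{theo}

Both earlier proofs rely on a theorem of Bock \cite{Bo} on typical orbits,
and both bound the hypothetical invariant density from below on an open
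set. In \cite{KS} the bound comes from a Luzin-type approximation. In
\cite{DS} it comes from a nice set and the Folklore Theorem for its first
return map, a method developed further in \cite{Do}. Both papers then
construct, generation by generation, sets of points with very long return
times, estimate their areas, and contradict Kac's lemma.

The mechanism behind the proof below is theirs: an orbit moves to the right
several times, jumps far to the left, and then follows the orbit of $0$ for
a long time. In particular, the estimate in Lemma~\ref{lem:return} is taken
from them. The difference is that we follow the images $\sigma_n$ of one
explicit finite measure. Koebe's theorem controls all the $\sigma_n$ at
once, so a one-step inequality (Lemma~\ref{lem:step}) can simply be
iterated. This replaces Bock's theorem, the lower bound for the invariant
density, the inductive construction of sets and Kac's lemma. The invariant
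measure serves only to keep the $\sigma_n$-mass of one half-plane away from
zero, as in the easy half of the classical criterion for finite invariant
measures, see \cite{HK}. Distortion bounds for the images of a reference
measure are also a standard tool, compare \cite{Ma}.

The assumption on the Julia set is used only through the following fact.

\begin{fact}\label{fact:area}
Under the hypotheses of Theorem~\ref{theo:main}, every compact set
$K\subset\CC$ with $f(K)\subset K$ has zero area.
\end{fact}

This is known: Graczyk, Kotus and \'Swi\c{a}tek \cite{GKS} showed that such
sets are hyperbolic, and the case $K=P(f)$ is quoted in \cite{KS}. To keep
the note self-contained we give a short direct proof in
Section~\ref{sec:bounded}, which a reader who accepts the fact may skip.

\section{Proof}
We write $D(w,r)$ for an open disk and use Koebe's theorems
\cite[\S1.3]{Po} in the following form. If $g$ is holomorphic and injective
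on $D(w,r)$, then its image contains $D(g(w),r|g'(w)|/4)$, and
\begin{equation}\label{equ:koebe}
\tfrac{1}{12}|g'(w)|\leq |g'(\zeta)|\leq 12\,|g'(w)|
\qquad\text{for } |\zeta-w|\leq r/2 .
\end{equation}

Fix $R$ such that $|f^n(0)|\leq R$ for all $n\geq 0$. Let
$H(x):=\{z:\re z>x\}$, so that $-H(x)=\{z:\re z<-x\}$. Define
\[ d\sigma:=\min(1,|z|^{-4})\,d\lambda ,\qquad
\sigma_n(E):=\sigma(f^{-n}(E)) . \]
The measure $\sigma$ is equivalent to $\lambda$ and has total mass $2\pi$.
By the change of variables formula, $\sigma_n$ has the density
\[ \rho_n(w):=\sum_{f^n(z)=w}\min(1,|z|^{-4})\,|(f^n)'(z)|^{-2} . \]

\begin{lem}\label{lem:density}
If $n\geq 0$, $\re w>R+6$ and $|\zeta-w|\leq 3$, then
$\rho_n(\zeta)\leq 144\,\rho_n(w)$.
\end{lem}
\begin{proof}
The disk $D(w,6)$ misses the orbit of $0$. Hence all inverse branches $g$
of $f^n$ are defined and univalent on it, and none of them takes the value
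$0$. On this disk
\[ \rho_n=\sum_g \min\bigl(|g'|^2,\,|(1/g)'|^2\bigr) . \]
Apply \eqref{equ:koebe} to the univalent functions $g$ and $1/g$.
\end{proof}

\begin{lem}\label{lem:step}
There is $x_0$ such that for all $x\geq x_0$, all $n\geq 0$ and either
sign,
\[ \sigma_{n+1}\bigl(\pm H(600x)\bigr)\geq
\tfrac{1}{300}\,\sigma_n\bigl(H(x)\bigr) . \]
\end{lem}
\begin{proof}
Take $x_0\geq R+6$ so large that $|\Lambda|e^x\geq 1200x$ for $x\geq x_0$.
Fix the sign and put
\[ S:=\{z\in H(x): |\arg(\pm f(z))|\leq \pi/3\} . \]
On $S$ we have $\pm\re f(z)\geq |f(z)|/2>600x$, and therefore
$\sigma_{n+1}(\pm H(600x))\geq\sigma_n(S)$. Adding $2\pi i/3$ to $z$
rotates $f(z)$ by $2\pi/3$, so the sets $S$, $S+2\pi i/3$ and $S-2\pi i/3$
cover $H(x)$. Since $2\pi/3<3$, Lemma~\ref{lem:density} gives
$\sigma_n(H(x))\leq(1+2\cdot 144)\,\sigma_n(S)\leq 300\,\sigma_n(S)$.
\end{proof}

\subsection{Return times}
An orbit which enters a far left half-plane cannot come back to it soon.

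\begin{lem}\label{lem:return}
There is $L>0$ such that for all integers $k\geq 1$ and $m\geq 0$,
\[ \sum_{n=m}^{m+k-1}\sigma_n\bigl(-H(Lk)\bigr)\leq 2\pi . \]
\end{lem}
\begin{proof}
Let $B$ be the closed disk $|z|\leq R+1$. Take $L\geq R+1$ such that
$|f'|\leq e^L$ on $B$; in particular $|\Lambda|\leq e^L$. If $\re z<-Lk$,
then $|f(z)|\leq e^{L(1-k)}$. Since $f$ is $e^L$-Lipschitz on $B$,
induction gives
\[ |f^j(z)-f^{j-1}(0)|\leq e^{L(j-k)}\leq 1,\qquad j=1,\dots,k . \]
Thus $f(z),\dots,f^k(z)$ lie in $B$, which is disjoint from $-H(Lk)$.
Consequently the sets $f^{-n}(-H(Lk))$, $m\leq n<m+k$, are pairwise
disjoint, and their $\sigma$-measures add up to at most $2\pi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{theo:main}]
Suppose that $\mu$ is an absolutely continuous invariant probability, and
let $x:=\max(x_0,L)$. The points whose whole orbit stays in the disk
$|z|\leq|\Lambda|e^x$ form a compact forward invariant set, which has zero
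area by Fact~\ref{fact:area}. So $\mu$-almost every orbit leaves this disk.
By invariance,
\[ \mu(H(x))=\mu\{z:|z|>|\Lambda|e^x\}>0 . \]
All the sets $f^{-n}(H(x))$ have this same positive $\mu$-measure. Since
$\mu$ is finite and absolutely continuous with respect to $\sigma$, their
$\sigma$-measures cannot be arbitrarily small. Hence there is $\eta>0$ with
\[ \sigma_n(H(x))\geq\eta\qquad\text{for all } n\geq 0 . \]
Let $p\geq 1$. Use Lemma~\ref{lem:step} $p-1$ times with the plus sign and
then once with the minus sign, to get
\[ \sigma_n\bigl(-H(600^p x)\bigr)\geq 300^{-p}\eta
\qquad\text{for all } n\geq p . \]
As $x\geq L$, Lemma~\ref{lem:return} with $k=600^p$ and $m=p$ now gives
$2^p\eta\leq 2\pi$. This is false for large $p$.
\end{proof}

\subsection{Bounded orbits}\label{sec:bounded}
The induction below is a stripped-down version of the proof of
Ma\~n\'e's theorem, see \cite{RS}, and the last step is the usual porosity
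argument. We use Baker's theorem \cite{Ba} that repelling periodic points
are dense in the Julia set of a transcendental entire function.

\begin{proof}[\bf Proof of Fact~\ref{fact:area}]
Replacing $K$ by $K\cup P(f)$, we may assume that $0\in K$. For
$\epsilon>0$ put
\[ d_n(\epsilon):=\inf_{z\in K}\diam f^n(D(z,\epsilon)) . \]
Cover $K$ by finitely many disks $D(q,\epsilon/2)$ centered at repelling
periodic points. Every $D(z,\epsilon)$, $z\in K$, contains one of them, so
$d_n(\epsilon)\geq\frac{\epsilon}{2}\min_q|(f^n)'(q)|$ by Cauchy's
estimate. Hence $d_n(\epsilon)$ is positive for every $n$ and tends to
$\infty$. In particular, $K$ has empty interior.

Choose $\epsilon_0>0$ with $|f|\geq 48\epsilon_0$ on $K$, and then $r>0$
with $2r<\inf_{n\geq 0}d_n(\epsilon_0)$. By an \emph{$n$-branch at}
$z\in K$ we mean a holomorphic inverse branch $g$ of $f^n$ on $D(w,r)$,
where $w=f^n(z)$, such that $g(w)=z$. By the one-quarter theorem, for every
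$\epsilon>0$,
\begin{equation}\label{equ:quarter}
d_n(\epsilon)>2r \quad\Longrightarrow\quad r|g'(w)|<4\epsilon .
\end{equation}
Together with \eqref{equ:koebe}, this gives
\begin{equation}\label{equ:small}
|g(\zeta)-z|\leq 6r|g'(w)|<24\epsilon_0
\qquad\text{for } |\zeta-w|\leq r/2 .
\end{equation}

We claim that $n$-branches exist at all points of $K$, for every $n$. This
is trivial for $n=0$. Assume it for $n$, take $z\in K$, and let $g$ be the
$n$-branch at $f(z)$, defined on $D(w,r)$ with $w=f^{n+1}(z)$. Suppose that
$g(w')=0$ for some $w'\in D(w,r)$. Then $w'=f^n(0)$, and the $n$-branch $h$
at $0$ is defined on $D(w',r)$. As $f^n$ is injective near $0$, the
branches $g$ and $h$ agree near $w'$. So they agree on the intersection of
the two disks, and in particular at $\zeta=(w+w')/2$. Applying
\eqref{equ:small} to both, we get
\[ |f(z)|\leq|f(z)-g(\zeta)|+|h(\zeta)|<48\epsilon_0 , \]
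contrary to the choice of $\epsilon_0$. Thus $g$ omits $0$, and a suitable
branch of $\log(g/\Lambda)$ is an $(n+1)$-branch at $z$. The claim follows.

Since $K$ is compact with empty interior, the continuous function
$w\mapsto\lambda(D(w,r/2)\setminus K)$ is bounded below on $K$ by some
$a>0$. Fix $z\in K$, let $g_n$ be the $n$-branch at $z$, and put
$s_n:=|g_n'(f^n(z))|$. By \eqref{equ:quarter}, $s_n\to 0$. The set
$g_n\bigl(D(f^n(z),r/2)\setminus K\bigr)$ is disjoint from $K$, because $K$
is forward invariant. By \eqref{equ:koebe}, it lies in $D(z,6rs_n)$ and has
area at least $as_n^2/144$. So no point of $K$ is a density point of $K$,
and $\lambda(K)=0$ by Lebesgue's density theorem.
\end{proof}

\end{document}
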